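\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Qin}{Q_{\rm in}}
\newcommand{\Qout}{Q_{\rm out}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Piecewise affine maps and Choquet simplices]
{Piecewise affine maps and Choquet simplices:\\ arbitrary sets of maximal
entropy measures and an obstruction to the realization of subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-parameter family of piecewise affine maps of the square in
which every metrizable Choquet simplex occurs as the set of measures of maximal
entropy. The coexisting ergodic measures are all exact and fully supported.
The same holds for a family of piecewise affine bijections of the cube, with
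the K-property in place of exactness. Thus a topologically mixing piecewise
affine map can have any finite number, countably many or uncountably many
ergodic measures of maximal entropy. This answers a question of Saiki,
Takahasi, Yamamoto and Yorke. We determine which measures of maximal entropy of
these maps are entropy approachable. We also show that some transitive subshift
with several measures of maximal entropy is not the symbolic model of any
piecewise affine map.
\end{abstract}

\maketitle

\section{Introduction}
For a Borel self-map $T$ of a Borel subset of a compact metric space, write
$\mathcal M(T)$ for the set of invariant Borel probability measures with the
weak* topology, and $h(\mu)$ for the entropy of $\mu\in\mathcal M(T)$. When
$\rho(T)=\sup_\mu h(\mu)$ is finite, the measures with $h(\mu)=\rho(T)$ are the
{\it measures of maximal entropy} (mmes). They form a convex set
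$\mathcal M_{\max}(T)$, whose extreme points are the ergodic mmes, the pure
phases of the system. A basic problem is to decide which convex sets occur in a
given class of maps.

For subshifts, the sets that occur are exactly the nonempty metrizable Choquet
simplices \cite{DS03}. Low-dimensional maps are far more rigid. If the entropy
is positive, the number of ergodic mmes is finite for piecewise monotone
interval maps \cite{Hof81}, for piecewise affine surface homeomorphisms
\cite{Buz09} and for $C^\infty$ surface diffeomorphisms \cite{BCS22}. In
dimension at least three, Lin and Tian \cite{LT26} recently realized arbitrary
simplices and entropy functions on isolated Cantor sets of $C^\infty$
diffeomorphisms.

A subshift or a smooth map depends on infinitely many parameters. A piecewise
affine map depends on finitely many, and here much less is known. Buzzi
\cite{Buz09} gave surface examples with no mme and with infinitely many. It is
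easy to produce many mmes by taking a product with the identity, so the
interest lies in transitive maps. Takahasi and Yamamoto \cite{TY} discovered
that the heterochaos baker maps of the square and the cube \cite{STY21} are
coded by the Dyck shift, from which they inherit two fully supported ergodic
mmes \cite{Kri74,SSTY,TY}. Their starting point was the question whether every
transitive subshift with positive entropy and more than one mme is the symbolic
model of a piecewise differentiable map. Saiki, Takahasi, Yamamoto and Yorke
\cite[Section~2.2]{SSTY} went on to ask whether a transitive piecewise affine
map can have three ergodic mmes.

In this paper we answer the second question, and we answer the first for affine
branches. The two answers point in opposite directions. A subshift need not be
the symbolic model of any piecewise affine map. Nevertheless its set of mmes is
always reproduced by a mixing piecewise affine map of the square, of the same
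elementary form as a heterochaos baker map. We first fix the terminology and
then state the results.

\subsection{Piecewise affine maps and rectangular maps}
Let $P_1,\ldots,P_N$ be disjoint open convex polytopes whose closures have
union $[0,1]^d$. A map $g\colon\bigcup_iP_i\to[0,1]^d$ is {\it piecewise
affine} if each $g|_{P_i}$ is the restriction of an invertible affine map. Its
one-sided {\it symbolic model} is the closure in $\{1,\ldots,N\}^{\mathbb Z^+}$
of the itineraries of the points whose orbits stay in $\bigcup_iP_i$, where
$\mathbb Z^+=\{0,1,\ldots\}$. If $g$ is invertible off a Lebesgue null set, the
two-sided model is defined in the same way. The excluded points form a null
set. So in both cases a word $w_0\cdots w_{n-1}$ is admissible if and only if
the open set $P_w=\bigcap_{i<n}g^{-i}(P_{w_i})$ is nonempty.

Our examples belong to a narrower class. Put $I=[0,1)$, and call a product of
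intervals of the form $[s,s')$ a {\it box}. A map between finite disjoint unions
of copies of $I^d$ is {\it rectangular} if its domain splits into finitely many
boxes, on each of which it has the form
\[(x_1,\ldots,x_d)\mapsto(\lambda_1x_1+b_1,\ldots,\lambda_dx_d+b_d),
\qquad\lambda_i>0.\]
These restrictions are its {\it branches}. Up to boundary faces, the baker map
and the heterochaos baker maps are rectangular.

\subsection{Statements of results}
We begin with the obstruction.

\begin{theorema}[Non-realizable subshifts]
There is a transitive subshift with positive entropy and at least two ergodic
mmes that is not a topological factor of the symbolic model of any piecewise
affine map in any dimension. This holds for both one-sided and two-sided shifts.
\end{theorema}

The next theorem is our main result. It says that this obstruction places no
restriction at all on the coexistence of mmes.

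\begin{theoremb}[Measures of maximal entropy]
There exist $h_*>0$, a family $(f_t)_{0<t<1}$ of rectangular maps of $I^2$ and a
family $(\hat f_t)_{0<t<1}$ of rectangular bijections of $I^3$ with the
following property. For every nonempty metrizable Choquet simplex $\mathcal K$
there is $t$ such that, for $T=f_t$ and for $T=\hat f_t$,
\begin{itemize}
\item[(a)] $\rho(T)=h_*$, and $\mathcal M_{\max}(T)$ is affinely homeomorphic
to $\mathcal K$;
\item[(b)] every mme charges every nonempty open set;
\item[(c)] every ergodic mme is exact if $T=f_t$, and has the K-property if
$T=\hat f_t$.
\end{itemize}
In particular, $T$ is topologically mixing.
\end{theoremb}

The affine formulas of the branches do not depend on $t$. The parameter is only
the height of a horizontal boundary between some of them. Taking for
$\mathcal K$ the set of probability measures on a finite, countable or
uncountable compact metric space, we obtain the corresponding number of ergodic
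mmes. By (c), the multiplicity is not caused by a common factor of zero entropy.
By \cite{Hof81,Buz09}, no such family exists on the interval or among piecewise
affine surface homeomorphisms. The closest precedent we know for a universal
one-parameter family is due to Cortez and Rivera-Letelier \cite{CR10}. It
concerns the measures on post-critical sets of logistic maps, which have zero
entropy.

Call $\mu\in\mathcal M(T)$ {\it entropy approachable} if there are ergodic
$\mu_n\in\mathcal M(T)$ with $\mu_n\to\mu$ and $\liminf_nh(\mu_n)\geq h(\mu)$. It
was shown in \cite{TY}, for a range of parameters, that the average of the two
ergodic mmes of a heterochaos baker map does not have this property. For our
maps the approachable mmes can be read off from $\mathcal K$.

\begin{theoremc}[Entropy approachability]
For the maps $T$ in Theorem~B, an mme is entropy approachable if and only if it
corresponds to a point in the closure of the set of extreme points of
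$\mathcal K$.
\end{theoremc}

Thus no non-ergodic mme is entropy approachable if the extreme points of
$\mathcal K$ form a closed set, and every mme is if $\mathcal K$ is the Poulsen
simplex. We do not decide whether the ergodic mmes in Theorem~B are Bernoulli,
and Theorem~A says nothing about nonlinear branches.

\subsection{Structure of the paper}
In Section~2 we prove Theorem~A by counting. We then realize $\mathcal K$ as the
set of invariant measures of a zero entropy skew product $S$ over an adding
machine. The use of inverse limits there follows the tradition of
\cite{CR10,Dow91}. In Section~3 we construct the maps, and in Section~4 we prove
Theorems~B and~C.

The main task is to compute $S$ with finitely many affine branches. Following
Moore \cite{Moo91}, we treat the two coordinates of the square as two stacks.
The digits of $t$ list the infinitely many permutations that define $S$, each
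written as a word in the generators of Thompson's group $V$. We apply such a
word and later undo it, in the manner of Bennett \cite{Ben73}. As in the study
of Turing machines as dynamical systems (see \cite{BCN02}), every initial
configuration has to be accounted for. We arrange two things. First, almost
every configuration occurs in the course of a genuine computation, which yields
full support. Second, the duration of a computation depends only on the adding
machine, so that all points of $\mathcal K$ receive the same entropy. Between
computations we insert an independent waiting time, which creates the entropy
and makes the measures exact. This effect of random time changes goes back to
Meilijson \cite{Mei74}.

\section{Symbolic dynamics}
We prove Theorem~A in Section~\ref{pfa}. In Sections~\ref{skew} and
\ref{simplices} we introduce the skew products and compute their invariant
measures.

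\subsection{Proof of Theorem~A}\label{pfa}
We use the following form of Warren's bound \cite{PR93,War68}: a list of $m$
real polynomials of degree at most $D$ in $p$ variables takes at most $(CDm)^p$
sign vectors in $\{-1,0,1\}^m$, where $C$ is an absolute constant.

A {\it type} consists of the dimension $d$, the number $N$ of pieces, the number
of half-spaces defining each piece, and a block map with values in $\{0,1,2\}$.
There are countably many types. A map of a given type is described by a fixed
number of real parameters. For a word $w$ of length $n$, the set $P_w$ is
defined by $O(n)$ strict affine inequalities, whose coefficients are polynomials
of degree at most $n$ in the parameters. Homogenize this system, requiring the
new unknown to be positive. By Gordan's theorem it has no solution if and only
if some nontrivial nonnegative combination of its rows vanishes. By Cramer's
rule applied to a minimal such combination, this is decided by the signs of the
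minors. So the set of admissible words of length $n$ is determined by the signs
of $O(N^nn^{d+1})$ polynomials of degree $O(n)$. It follows that, for a fixed
type, there are only $e^{O(n)}$ possibilities for the set of words of length $n$
in the image of the symbolic model under the block map.

Enumerate the types. Since $\{0,1\}^n$ has $2^{2^n}$ subsets, we can choose
integers $n_i$ with $n_{i+1}\geq n_i+2$ and sets $F_i\subset\{0,1\}^{n_i}$ such
that no image of the $i$-th type satisfies
\begin{equation}\label{diag}
\{u\in\{0,1\}^{n_i}\colon 2u2\text{ is not admissible}\}=F_i.
\end{equation}
Let $\Sigma'$ be the subshift on $\{0,1,2\}$ that forbids the words $2u2$ with
$u\in\bigcup_iF_i$. It satisfies \eqref{diag} for all $i$. Factor maps are given
by block maps, so $\Sigma'$ is not a factor of any symbolic model. It is
transitive, since two admissible words can be joined by a block of zeros whose
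length is chosen so as not to create a forbidden word.

Let $\Sigma_D$ be a Dyck shift. It is topologically mixing, has positive
entropy, and has two Bernoulli mmes \cite{Kri74}. Hence
$\Sigma'\times\Sigma_D$ is transitive, has positive entropy, and has at least
two ergodic mmes. As it factors onto $\Sigma'$, it is not a factor of a symbolic
model. \qed

\subsection{Skew products over an adding machine}\label{skew}
Let $Z=\{0,1\}^{\mathbb Z^+}$, and write $\mathcal P(\cdot)$ for spaces of
probability measures. A {\it transposition of length $\ell\geq2$} is a map
$c\colon Z\to Z$ that exchanges two given words of length $\ell$ when they occur
as a prefix, and changes nothing else. Put $E_cp=\frac12(p+c_*p)$ for
$p\in\mathcal P(Z)$. For a sequence $(c_k)_{k\geq1}$ of transpositions put
\[\mathcal L(c_k)=\{(\eta_k)_{k\geq1}\in\mathcal P(Z)^{\mathbb N}\colon
\eta_k=E_{c_k}\eta_{k+1}\text{ for all }k\}.\]

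Let $q\geq4$ be even, and let $\mathbb Z_q$ be the group of $q$-adic integers
$a=(a_i)_{i\geq0}$. A sequence $\theta\in\{1,\ldots,q-1\}^{\mathbb Z^+}$ is
{\it adapted} to $(c_k)$ if the digit $q-1$ occurs in it exactly at positions
$n_1<n_2<\cdots$, where $n_{k+1}\geq n_k+2$ and $n_k$ is at least the length of
$c_k$. Given such a $\theta$, put
\[c(a)=\begin{cases}c_k&\text{if $a$ begins with }
\theta_0\cdots\theta_{n_k-1}0,\\ \id&\text{if this holds for no }k,\end{cases}\]
and define a bijection of $\mathbb Z_q\times Z$ by
\begin{equation}\label{defS}S(a,z)=(a+1,c(a)z).\end{equation}

\begin{lemma}\label{skew-lem}
Every $\nu\in\mathcal M(S)$ has zero entropy and projects to the Haar measure on
$\mathbb Z_q$. There is an affine homeomorphism
$\nu\in\mathcal M(S)\mapsto(\eta_k)\in\mathcal L(c_k)$, and $\nu$ has full
support if every $\eta_k$ does.
\end{lemma}
\begin{proof}
The adding machine is uniquely ergodic, which identifies the projection. Put
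$J_m=\{a\colon a_i=\theta_i\text{ for }i<m\}$. The sets $J_m-i$, $0\leq i<q^m$,
are the cylinders of length $m$. On each of them other than $J_m$, the map
$c(\cdot)$ is constant, equal to the identity or to a transposition of length
less than $m$.

An orbit segment of length $q^m$ visits $J_m$ once. Along it, the first $m$
digits of $a$ and $z$ are determined by their initial values and by the first
$m$ digits of $z$ just after this visit. This leaves at most $(4q)^m$
possibilities. Letting $m\to\infty$ shows that the entropy is zero.

For $0\leq i<q^m$ there is a homeomorphism $\Phi_{m,i}$ of $Z$ such that
$S^i(a,z)=(a+i,\Phi_{m,i}z)$ on $(J_m-i)\times Z$. Put $\Phi_m=\Phi_{m,q^m-1}$.
Let $p_m$ be the conditional law of $z$ under $\nu$ given $a\in J_m$. By
invariance,
\begin{equation}\label{cyl}
\nu((J_m-i)\times B)=q^{-m}p_m(\Phi_{m,i}B)
\end{equation}
for Borel sets $B\subset Z$. The set $J_m$ is the union of the cylinders
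$J_{m+1}-jq^m$, $0\leq j<q$. For $j\geq1$, $S^{q^m}$ takes the $j$-th of them to
the $(j-1)$-st. It acts on $z$ by $\Phi_m\circ c_k$ if $m=n_k$ and $j=q-1$, and
by $\Phi_m$ otherwise. The map $\Phi_{m+1}$ is $\Phi_m$ followed by these $q-1$
maps. Since $\Phi_0=\id$ and $q$ is even, induction gives $\Phi_m=c_k$ if
$m=n_k+1$, and $\Phi_m=\id$ for all other $m$. Summing \eqref{cyl} over the
decomposition of $J_m$ we get
\begin{equation}\label{rel}
p_m=\begin{cases}
\frac{q-1}{q}p_{m+1}+\frac1q(c_k)_*p_{m+1}&\text{if }m=n_k,\\
E_{c_k}p_{m+1}&\text{if }m=n_k+1,\\
p_{m+1}&\text{otherwise.}\end{cases}
\end{equation}
By the second line $p_{n_k+1}$ is $c_k$-invariant, and so $p_{n_k}=p_{n_k+1}$.
Hence $\eta_k=p_{n_k}$ defines a point of $\mathcal L(c_k)$, and each $p_m$ is
one of the $\eta_k$.

Conversely, a point of $\mathcal L(c_k)$ determines a solution of \eqref{rel}.
This is the consistency condition for \eqref{cyl}, which therefore defines a
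measure $\nu$. For $1\leq i<q^m$ this measure gives the same mass to
$(J_m-i)\times B$ and to its image, and $\nu(J_m\times Z)\to0$. So $\nu$ is
invariant. The continuity in both directions and the assertion on the support
follow from \eqref{cyl}.
\end{proof}

\subsection{Realization of simplices}\label{simplices}
Let $\|\cdot\|$ be the total variation norm. By a {\it Markov operator} we mean
a weak* continuous linear map of measures that preserves probability measures.
It does not increase $\|\cdot\|$. We write $\varprojlim A_k$ for the set of
sequences of probability measures with $p_k=A_kp_{k+1}$. The next lemma is
standard.

\begin{lemma}\label{perturb}
Let $X_k$ be compact metric spaces and
$A_k,A'_k\colon\mathcal P(X_{k+1})\to\mathcal P(X_k)$ be Markov operators. If
$\epsilon_k=\sup_p\|A_kp-A'_kp\|$ is summable, then $\varprojlim A_k$ and
$\varprojlim A'_k$ are affinely homeomorphic.
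\end{lemma}
\begin{proof}
For $(p_k)\in\varprojlim A_k$ put $p'_k=\lim_mA'_k\cdots A'_{m-1}p_m$.
Consecutive terms differ by at most $\epsilon_m$, so the limit exists and is
uniform. This defines a continuous affine map into $\varprojlim A'_k$ with
$\|p'_k-p_k\|\leq\sum_{m\geq k}\epsilon_m$. By this estimate, the map defined
symmetrically is its inverse.
\end{proof}

\begin{prop}\label{simplex-prop}
For every nonempty metrizable Choquet simplex $\mathcal K$ there are
transpositions $(c_k)$ such that $\mathcal L(c_k)$ is affinely homeomorphic to
$\mathcal K$, and all coordinates of all points of $\mathcal L(c_k)$ have full
support.
\end{prop}
\begin{proof}
By the theorem of Lazar and Lindenstrauss \cite[Section~5]{LL71}, there are
finite sets $V_k$ and Markov operators
$A_k\colon\mathcal P(V_{k+1})\to\mathcal P(V_k)$ such that $\mathcal K$ is
affinely homeomorphic to $\varprojlim A_k$. By Lemma~\ref{perturb} we may assume
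that all entries $A_k(v|w)$, $v\in V_k$, $w\in V_{k+1}$, are positive. Fix a
point $(u_k)\in\varprojlim A_k$. Each $u_k$ is positive. Put
$\delta_k=2^{-k}\min_{v,w}A_k(v|w)$.

\smallskip\noindent{\it Step 1. Labels.}
We construct integers $\ell_1<\ell_2<\cdots$ and maps
$\Lambda_k\colon\{0,1\}^{\ell_k}\to V_k$, also regarded as functions on $Z$, with
the following properties. Laws are taken with respect to the uniform measure.
\begin{itemize}
\item[(i)] The law $u'_k$ of $\Lambda_k$ is positive, and
$\|u'_k-u_k\|<\delta_k$.
\item[(ii)] For a word $\omega$ of length $\ell_k$, the value
$\Lambda_{k+1}(\omega s)$ depends only on $\Lambda_k(\omega)$ and $s$. It takes
every value in $V_{k+1}$ as $s$ varies.
\item[(iii)] The conditional law $A'_k(\cdot|w)$ of $\Lambda_k$ given
$\Lambda_{k+1}=w$ satisfies $\|A'_k(\cdot|w)-A_k(\cdot|w)\|<2\delta_k$.
\end{itemize}
Choose $\ell_1\geq2$ large and $\Lambda_1$ not injective and satisfying (i).
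Given $\Lambda_k$, the formula
\[\pi(v,w)=\bigl(A_k(v|w)+u'_k(v)-u_k(v)\bigr)u_{k+1}(w)\]
defines a positive probability on $V_k\times V_{k+1}$ with marginals $u'_k$ and
$u_{k+1}$. Its conditional law given $w$ is within $\delta_k$ of $A_k(\cdot|w)$.
For each $v$, approximate $\pi(v,\cdot)/u'_k(v)$ by a positive probability vector
with denominator $2^{\ell_{k+1}-\ell_k}$, and distribute the suffixes $s$ among
the values $w$ in these proportions. This gives (ii). If the approximation is
close enough, it also gives (iii), and (i) for $k+1$.

\smallskip\noindent{\it Step 2. Averaging.}
Let $\Pi_k$ be the Markov operator on $\mathcal P(Z)$ that replaces the prefix of
length $\ell_k$ by a uniformly chosen word with the same label $\Lambda_k$. By
(ii), a measure fixed by $\Pi_{k+1}$ is fixed by $\Pi_k$. So
$\varprojlim\Pi_k$ consists of the constant sequences $(p,p,\ldots)$ with $p$
fixed by all $\Pi_k$. Under such a $p$, the prefix of length $\ell_k$ is uniform
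on each fiber of $\Lambda_k$. Hence the laws of the $\Lambda_k$ determine $p$ and
form a point of $\varprojlim A'_k$. Conversely, given
$(p_k)\in\varprojlim A'_k$, spread $p_k(v)$ uniformly over $\Lambda_k^{-1}(v)$.
By (ii) and the definition of $A'_k$, these distributions are consistent and
define a measure fixed by all $\Pi_k$. Thus $\varprojlim\Pi_k$ is affinely
homeomorphic to $\varprojlim A'_k$, and so to $\mathcal K$ by (iii) and
Lemma~\ref{perturb}.

\smallskip\noindent{\it Step 3. Transpositions.}
Multiply, in some order, the operators $E_c$ for all transpositions $c$ of two
words of length $\ell_k$ with equal labels. There is at least one such $c$. The
product acts on prefixes of length $\ell_k$ by a block diagonal doubly
stochastic matrix, with one positive block for each fiber of $\Lambda_k$. Its
powers converge to $\Pi_k$, so some positive power $D_k$ is within $2^{-k}$ of
$\Pi_k$. Let $(c_k)$ list the factors of $D_1,D_2,\ldots$ in order. Then
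$\mathcal L(c_k)$ is affinely homeomorphic to $\varprojlim D_k$, and so to
$\mathcal K$ by Lemma~\ref{perturb}.

For any $p\in\mathcal P(Z)$, the measure $D_{k+1}p$ charges every word in some
fiber of $\Lambda_{k+1}$. By (ii), it then charges every cylinder of length
$\ell_k$. Since $E_cp\geq p/2$, this persists when further operators $E_c$ are
applied. Letting $k\to\infty$ proves the assertion on the support.
\end{proof}

\section{Construction of the maps}
In Section~\ref{channels} we introduce rectangular maps with an entrance and an
exit. In Section~\ref{compute} we use them to compute $S$, and in
Section~\ref{closing} we connect the exit to the entrance. Throughout this
section, ``almost every'' refers to the Lebesgue measure.

\subsection{Channels}\label{channels}
Let $\Qin$, $\Qout$ be copies of $I^2$, and let $Y$ be a finite, possibly empty,
disjoint union of further copies. Given a rectangular bijection
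\[\varphi\colon\Qin\sqcup Y\to Y\sqcup\Qout,\]
a {\it path} is a finite orbit that starts in $\Qin$ and ends in $\Qout$. We call
$\varphi$ a {\it channel} if almost every point of $\Qin\sqcup Y\sqcup\Qout$ lies
on a path. The {\it passage map} sends the first point of a path to the last,
and the {\it passage time} is the number of steps.

A rectangular bijection of $I^2$ is a channel with $Y=\emptyset$, and the inverse
of a channel is a channel. Two channels are composed by identifying the exit of
the first with the entrance of the second. The result is again a channel, because
branches and their inverses preserve null sets.

A {\it layout} for a finite alphabet $C$ is a family of injective rectangular
maps $\iota_s\colon I\to I$, $s\in C\cup\{*\}$, whose images partition $I$, with
$\iota_s$ affine for $s\in C$. For a possibly empty word $u=u_1\cdots u_n$ over
$C$ and $x\in I$ put
\[\langle u|x\rangle=\iota_{u_1}\circ\cdots\circ\iota_{u_n}\circ\iota_*(x).\]
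This is a stack holding the word $u$, then an end marker, then $x$. The pair
$(u,x)$ is determined by $\langle u|x\rangle$. Almost every point of $I$ has this
form, since the intervals $\iota_s(I)$, $s\in C$, have total length less than $1$.

\begin{lemma}\label{move}
Let $\langle\cdot|\cdot\rangle$, $\langle\cdot|\cdot\rangle'$ be layouts for
alphabets $C$, $C'$, and let $\kappa\colon C\to C'$. Let $g_s\colon I\to I$,
$s\in C$, be injective rectangular maps such that, for each $s'\in C'$, the
images of the $g_s$ with $\kappa(s)=s'$ partition $I$. Then there is a channel
with passage map
\[(\langle s_1\cdots s_n|x\rangle,y)\mapsto
\bigl(g_{s_n}\circ\cdots\circ g_{s_1}(x),
\langle\kappa(s_n)\cdots\kappa(s_1)|y\rangle'\bigr),\]
whose passage time depends only on $n$ and is $O(1+n^2)$. The same holds with
the two coordinates interchanged.
\end{lemma}

When $\kappa$ and all $g_s$ are identities, we call this channel a {\it move}
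from $x$ to $y$, or from $y$ to $x$. A move reverses the word.

\begin{proof}
We first construct a move. Let $Y$ be a single square $Y_0$, and define
\[\begin{array}{ll}
\Qin\to Y_0\colon&(x,y)\mapsto(x,\iota'_*y),\\
Y_0\to Y_0\colon&(\iota_sx,y)\mapsto(x,\iota'_sy)\quad(s\in C),\\
Y_0\to\Qout\colon&(\iota_*x,y)\mapsto(x,y).
\end{array}\]
This is a rectangular bijection with the required passage map and with passage
time $n+2$. Almost every point of $Y_0$ has the form
$(\langle v|x\rangle,\langle w|y\rangle')$. Such a point reaches $\Qout$ in
$|v|+1$ steps forward and $\Qin$ in $|w|+1$ steps backward. So we have a channel.

In the general case, keep the first and third lines and replace the second by a
{\it round} made of five stages:
\begin{itemize}
\item[(1)] Send $(\iota_sx,y)\in Y_0$ to the point $(x,y)$ in the entrance of a
copy, indexed by $s$, of the move from $x$ to $y$ that uses the layout
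$\langle\cdot|\cdot\rangle$ in both coordinates.
\item[(2)] Pass through this move.
\item[(3)] Send the exit point $(x,y)$ to $(g_sx,y)$ in the entrance of a copy,
indexed by $s'=\kappa(s)$, of the inverse move.
\item[(4)] Pass through the inverse move.
\item[(5)] Send the exit point $(x,y)$ to $(x,\iota'_{s'}y)\in Y_0$.
\end{itemize}
By the hypothesis on the $g_s$, the maps in (3) with a given $s'$ together form
a bijection onto the entrance indexed by $s'$. So the whole map is again a
rectangular bijection. A round takes
\[(\langle sv|x\rangle,y)\quad\text{to}\quad
(\langle v|g_sx\rangle,\iota'_{\kappa(s)}y)\]
in $2|v|+7$ steps, which gives the passage map and the passage time. From a point
$(\langle v|x\rangle,\langle w|y\rangle')\in Y_0$ we can perform $|v|$ rounds and
then exit. We can also undo $|w|$ rounds, each in a unique way, and arrive at the
entrance. Since moves are channels, almost every point of the added squares lies
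on a round between two such points of $Y_0$.
\end{proof}

\subsection{A channel that computes the skew product}\label{compute}
Thompson's group $V$ consists of the rectangular bijections of $I$ whose branches
map standard dyadic intervals onto standard dyadic intervals. It is finitely
generated \cite{CFP96}. We fix an even $q\geq4$ and elements
$\gamma_1,\ldots,\gamma_{q-1}$ of $V$ such that $\gamma_1=\gamma_{q-1}=\id$ and
$\gamma_1,\ldots,\gamma_{q-2}$ generate $V$ as a semigroup. Put
$C=\{1,\ldots,q-1\}$, and $\gamma_u=\gamma_{u_1}\circ\cdots\circ\gamma_{u_n}$ for
a word $u=u_1\cdots u_n$ over $C$.

Through binary expansions, a transposition is an element of $V$ that exchanges
two dyadic intervals of the same length, at most $1/4$. Let $c_0$ be the one that
exchanges $[0,\frac14)$ and $[\frac14,\frac12)$. Every transposition has the form
$\gamma^{-1}c_0\gamma$ with $\gamma\in V$. Indeed, let $\gamma$ map its two
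intervals affinely onto those of $c_0$, and the nonempty remainder onto
$[\frac12,1)$.

We identify $y\in I$ with the point $(a,z)\in\mathbb Z_q\times Z$ given by the
expansion
\[y=\sum_{i\geq0}\frac{2a_i+z_i}{(2q)^{i+1}}\]
that does not end in the top digit repeated forever. Put
$n(a)=\min\{i\colon a_i=0\}$. This function has exponential tails for the Haar
measure. By Lemma~\ref{skew-lem}, the measures in $\mathcal M(S)$ are non-atomic
and give no mass to $\{n(a)=\infty\}$, so we may regard them as measures on $I$.

\begin{prop}\label{channel-prop}
There are channels $\varphi_t$, $0<t<1$, and a function $\tau(a)=O(1+n(a)^2)$
with the following properties. The squares and the affine formulas of
$\varphi_t$ do not depend on $t$, and the number of branches is bounded. For every
sequence $(c_k)$ of transpositions there are an adapted sequence $\theta$ and a
parameter $t$ such that every $(x,y)\in\Qin$ with $n(a)<\infty$ passes to
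$(x,Sy)\in\Qout$ in time $\tau(a)$. If $n(a)=\infty$, the orbit of $(x,y)$ stays
in $Y$.
\end{prop}
\begin{proof}
We build four channels. Write $n=n(a)$ and $u=a_0\cdots a_{n-1}$.

\smallskip\noindent{\it Separation.}
In the layout for $C\times\{0,1\}$ given by
\[\iota_{(s,z)}(y)=\frac{2s+z+y}{2q},\qquad\iota_*(y)=\frac yq,\]
the point $y$ is the word $(a_0,z_0)\cdots(a_{n-1},z_{n-1})$ stacked on some
$y'\in I$. We use the following layout $\langle\cdot|\cdot\rangle$ for $C$. Cut
$I$ into $q+1$ equal intervals, labeled from left to right by
\begin{equation}\label{order}
1,\ \ldots,\ q-2,\ *_-,\ q-1,\ *_+.
\end{equation}
Let $\iota_s$ map $I$ onto the interval $s$, and let $\iota_*$ map $[0,\frac12)$
onto $*_-$ and $[\frac12,1)$ onto $*_+$.

Let $\mathsf A$ be a move of the word of pairs from $y$ to $x$, followed by the
channel of Lemma~\ref{move} with $\kappa(s,z)=s$ and $g_{(s,z)}(x)=(z+x)/2$. Its
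passage map is
\[(x,y)\mapsto(x^\sharp,\langle u|y'\rangle),\qquad
x^\sharp=\sum_{i<n}\frac{z_i}{2^{i+1}}+\frac{x}{2^n}.\]
If $n(a)=\infty$, the first move never ends.

\smallskip\noindent{\it Conjugation.}
Let $\mathsf B$ be a move from $y$ to $x$, followed by the channel of
Lemma~\ref{move} with $\kappa=\id$ and $g_s=\gamma_s$. Its passage map is
\[(x,\langle u|y'\rangle)\mapsto(\gamma_ux,\langle u|y'\rangle).\]

\smallskip\noindent{\it Test.}
Let $\langle\cdot|\cdot\rangle'$ be the layout obtained from
$\langle\cdot|\cdot\rangle$ by interchanging the roles of $*_-$ and $*_+$ in the
definition of $\iota_*$. A move from $y$ to $x$ and a move back give a channel
$\mathsf R$ that takes $(x,\langle u|y'\rangle)$ to $(x,\langle u|y'\rangle')$.
Define a rectangular bijection by
\[\mathsf T_t(x,y)=\begin{cases}(c_0x,y)&\text{if }y<t,\\
(x,y)&\text{if }y\geq t,\end{cases}\]
and put
$\mathsf C_t=\mathsf R^{-1}\circ\mathsf T_t\circ\mathsf R\circ\mathsf T_t$.
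This channel applies $c_0$ to $x$ if exactly one of $\langle u|y'\rangle$ and
$\langle u|y'\rangle'$ is less than $t$, and otherwise its passage map is the
identity.

Suppose that $t=\lim_m\iota_{\theta_0}\circ\cdots\circ\iota_{\theta_m}(0)$ for a
sequence $\theta\in C^{\mathbb Z^+}$. The two tested points lie in the intervals
with addresses $u*_-$ and $u*_+$. A point in either interval is less than $t$ if
and only if its address precedes $\theta$ lexicographically in the order
\eqref{order}. The only letter between $*_-$ and $*_+$ is $q-1$. Therefore
\begin{equation}\label{fire}
\mathsf C_t\text{ applies }c_0\quad\Longleftrightarrow\quad
u=\theta_0\cdots\theta_{n-1}\text{ and }\theta_n=q-1.
\end{equation}

\smallskip\noindent{\it Addition.}
Consider the two layouts for $\{0,1\}$ given by
\[\iota_z(y)=\frac{2(q-1)+z+y}{2q},\qquad\iota_*(y)=\frac{(q-1)y}{q},\]
and by
\[\iota_z(y)=\frac{z+y}{2q},\qquad\iota_*(y)=\frac{1+(q-1)y}{q}.\]
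Let $\mathsf D$ be a move from $y$ to $x$ out of the first layout, followed by a
move back into the second. It replaces the initial digits $q-1$ of $a$ by $0$ and
adds $1$ to the next digit. So it takes $(x,(a,z))$ to $(x,(a+1,z))$, in a time
determined by the length of the carry. This length is at most $n(a)$.

\smallskip
Now put
\[\varphi_t=\mathsf D\circ\mathsf A^{-1}\circ\mathsf B^{-1}\circ\mathsf C_t\circ
\mathsf B\circ\mathsf A,\]
where the compositions are those of channels. The passage time depends only on
$a$ and is $O(1+n(a)^2)$. The parameter enters only through $\mathsf T_t$.

Given $(c_k)$, we construct $\theta$ by appending alternately a nonempty word in
the letters $1,\ldots,q-2$ and a single letter $q-1$. Let $n_k$ be the position
of the $k$-th letter $q-1$. By the choice of the generators, the word preceding
it can be chosen so that
\[\gamma_u^{-1}c_0\gamma_u=c_k\quad\text{for }u=\theta_0\cdots\theta_{n_k-1}.\]
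Padding with the letter $1$ makes $n_k$ at least the length of $c_k$. Then
$\theta$ is adapted. Let $t\in(0,1)$ be the corresponding parameter. By
\eqref{fire}, the channel $\mathsf B^{-1}\circ\mathsf C_t\circ\mathsf B$ replaces
$x^\sharp$ by $c_kx^\sharp$ if $a$ begins with $\theta_0\cdots\theta_{n_k-1}0$,
and leaves it unchanged otherwise. In the first case only the first $n=n_k$
binary digits of $x^\sharp$ are affected, and these are $z_0,\ldots,z_{n-1}$.
Hence $\mathsf A^{-1}$ returns $(x,(a,c(a)z))$, and $\mathsf D$ completes
\eqref{defS}.
\end{proof}

\subsection{Definition of the two families}\label{closing}
Let $X=\Qin\sqcup Y\sqcup\Qout$ be the union of the squares of $\varphi_t$. Let
$M\geq3$ be an integer, to be fixed in Section~\ref{bounds}. Define
$f_t\colon X\to X$ to be $\varphi_t$ on $\Qin\sqcup Y$. For $(x,y)\in\Qout$ write
$Mx=e+x'$ with $e\in\{0,\ldots,M-1\}$ and $x'\in I$, and put
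\[f_t(x,y)=\begin{cases}(x',y)\in\Qout&\text{if }e=0,\\
(x',y)\in\Qin&\text{if }e\geq1.\end{cases}\]
So an orbit waits in $\Qout$ until it reads a nonzero digit of $x$.

A point of $\Qout$ has two preimages, a point of $\Qin$ has $M-1$, and a point of
$Y$ has one. We record the branch in a third coordinate $w\in I$. Define
$\hat f_t\colon X\times I\to X\times I$ to act by $f_t$ on $X$, and on $w$ by
\[w\mapsto\begin{cases}
w&\text{on steps into }Y,\\
w/2&\text{on steps from the channel into }\Qout,\\
(w+1)/2&\text{on steps from $\Qout$ to }\Qout,\\
(w+e-1)/(M-1)&\text{on steps from $\Qout$ to }\Qin.
\end{cases}\]
This is a rectangular bijection. Placing the squares side by side and rescaling
the $x$-coordinate, we identify $X$ with $I^2$ and $X\times I$ with $I^3$.

\section{Invariant measures}
Fix $\mathcal K$. Take $(c_k)$ from Proposition~\ref{simplex-prop}, and then
$\theta$ and $t$ from Proposition~\ref{channel-prop}. By Lemma~\ref{skew-lem},
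$\mathcal M(S)$ is affinely homeomorphic to $\mathcal K$ and all its elements have
full support. We identify the mmes in Section~\ref{bounds}, study them in
Section~\ref{properties}, and then prove Theorems~B and~C.

We treat the two maps together. If $T=f_t$, put $Q=\Qin$ and $\xi=x$. If
$T=\hat f_t$, put $Q=\Qin\times I$ and $\xi=(x,w)$. For $j\geq0$ and
$1\leq e<M$, say that $x$ has {\it symbol} $(j,e)$ if its expansion in base $M$
begins with $j$ zeros followed by $e$. The first return map of $T$ to $Q$ and the
return time are
\begin{equation}\label{return}
(\xi,y)\mapsto(G\xi,Sy),\qquad R=\tau(a)+1+j,
\end{equation}
and they are defined when $x\neq0$ and $n(a)<\infty$. The map $G$ sends the
interval of points $x$ with a given symbol affinely onto $I$. When $T=\hat f_t$,
it also contracts $w$ into an interval that depends only on the symbol, and these
intervals partition $I$. Thus $G$ is coded by the one-sided or two-sided full
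shift on the symbols $(j,e)$.

\subsection{Entropy bounds}\label{bounds}
\begin{lemma}\label{lost}
There is a constant $H_0$, independent of $M$ and $t$, such that $h(\mu)\leq H_0$
for every ergodic $\mu\in\mathcal M(T)$ with $\mu(Q)=0$.
\end{lemma}
\begin{proof}
An orbit can leave $\Qout$ only for $\Qin$. So if $\mu$ charges $\Qout$, it is
carried by orbits that wait forever. These have $x=0$ and are fixed by $f_t$, and
$w\to1$ along them for $\hat f_t$. Hence $h(\mu)=0$ in this case.

Otherwise $\mu$ is carried by $Y$, or by $Y\times I$, and only the branches of
$\varphi_t$ from $Y$ to $Y$ are used. Let $N$ bound the number of branches of
$\varphi_t$, and let $\Lambda\geq1$ bound their slopes. Let $\mathcal Q_m$ be the
common refinement of the partition into branches and the grid of side $2^{-m}$ in
each square or cube. The image of an element of $\mathcal Q_m$ meets at most
$N(\Lambda+2)^3$ elements. Hence
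\[h(\mu,\mathcal Q_m)\leq H_\mu(T^{-1}\mathcal Q_m\,|\,\mathcal Q_m)
\leq\log\bigl(N(\Lambda+2)^3\bigr)=:H_0.\]
The partitions $\mathcal Q_m$ increase to the partition into points, so
$h(\mu)\leq H_0$.
\end{proof}

Let $r<\infty$ be the integral of $\tau+1$ with respect to the Haar measure. Fix
$M$ with $\log(M-1)>rH_0$, and let $h_*$ be the unique positive solution of
\[\frac{M-1}{1-e^{-h_*}}=e^{h_*r}.\]
Then $h_*>H_0$. Neither $M$ nor $h_*$ depends on $t$. The numbers
$\exp(-h_*(j+r))$, indexed by the symbols $(j,e)$, sum to $1$. Let $\beta$ be the
$G$-invariant Bernoulli measure with these weights. It has full support, and its
coordinate marginals are non-atomic. For $\nu\in\mathcal M(S)$ define
\begin{equation}\label{tower}
\mu_\nu=\frac1{\bar R}\sum_{i\geq0}T^i_*\bigl((\beta\times\nu)|_{\{R>i\}}\bigr),
\qquad\bar R=\int R\,d(\beta\times\nu).
\end{equation}
This is a $T$-invariant probability measure, and its restriction to $Q$ is
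$(\beta\times\nu)/\bar R$. By \eqref{return} and Lemma~\ref{skew-lem}, the law of
$R$ does not depend on $\nu$, and neither does $\bar R<\infty$. So
$\nu\mapsto\mu_\nu$ is affine and injective.

\begin{lemma}\label{mme}
We have $\rho(T)=h_*$ and
$\mathcal M_{\max}(T)=\{\mu_\nu\colon\nu\in\mathcal M(S)\}$.
\end{lemma}
\begin{proof}
Let $\mu\in\mathcal M(T)$ be ergodic with $\mu(Q)>0$. Its normalized restriction
$\mu'$ to $Q$ is invariant under $G\times S$. Let $\beta'$ and $\nu$ be the
marginals of $\mu'$. By Lemma~\ref{skew-lem}, $\nu$ has zero entropy and projects
to the Haar measure. So $\mu'$ has the same entropy as $\beta'$, and
$\int R\,d\mu'=r+\int j\,d\beta'$, which is finite by Kac's formula. The partition
$\mathcal J$ by symbols generates for $G$. Comparing its distribution with the
weights of $\beta$ gives
\[h(G,\beta')\leq H_{\beta'}(\mathcal J)\leq h_*\int(j+r)\,d\beta'
=h_*\int R\,d\mu'.\]
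Equality holds throughout if and only if the symbols are independent and have
these weights, that is, $\beta'=\beta$. By Abramov's formula $h(\mu)\leq h_*$,
with equality if and only if $\beta'=\beta$. In that case $\mu'=\beta\times\nu$,
because a Bernoulli system is disjoint from every system of zero entropy
\cite{Fur67}. Hence $\mu=\mu_\nu$.

Conversely, if $\nu$ is ergodic then so are $\beta\times\nu$ and $\mu_\nu$, and the
same computation gives $h(\mu_\nu)=h_*$. The lemma now follows from
Lemma~\ref{lost}, the inequality $h_*>H_0$ and the ergodic decomposition.
\end{proof}

\subsection{Properties of the measures of maximal entropy}\label{properties}
\begin{lemma}\label{homeo}
The map $\nu\mapsto\mu_\nu$ is a homeomorphism onto its image. Each $\mu_\nu$ has
full support and gives no mass to the boundary of $Q$.
\end{lemma}
\begin{proof}
The measure $\beta\times\nu$ gives no mass to hyperplanes perpendicular to a
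coordinate axis. Branches preserve this family of hyperplanes, so the same is
true of $\mu_\nu$.

Let $\psi$ be continuous on the closed square or cube. Then $\bar R\int\psi\,d\mu_\nu$
is the integral of $\sum_{i<R}\psi\circ T^i$ with respect to $\beta\times\nu$. The
contribution of $\{R>L\}$ tends to $0$ as $L\to\infty$, uniformly in $\nu$. The set
$\{R\leq L\}$ is a finite union of boxes, and on it the integrand is bounded and
continuous off finitely many of the above hyperplanes. Hence $\nu\mapsto\mu_\nu$
is continuous. It is injective and $\mathcal M(S)$ is compact.

Since $\varphi_t$ is a channel, Lebesgue almost every point of the phase space is
a forward image of a point of $Q$. For $T=\hat f_t$ we use here that the points of
$\Qout\times I$ with $1-2^{-j}\leq w<1-2^{-j-1}$ are reached from the channel after
$j$ waiting steps. Thus a nonempty open set $O$ contains a point $T^i(p)$ with
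$p\in Q$. The domains of the branches are half-open, so a small box $B\subset Q$
with lower corner $p$ follows the same branches and satisfies $T^i(B)\subset O$.
As $\beta\times\nu$ has full support, $\mu_\nu(O)\geq\mu_\nu(B)>0$.
\end{proof}

\begin{lemma}\label{exact}
If $\nu$ is ergodic, then $\mu_\nu$ is exact for $T=f_t$ and has the K-property
for $T=\hat f_t$.
\end{lemma}
\begin{proof}
Let $T=f_t$, and let $A$ be a set of the form $A=T^{-n}A_n$ for every $n\geq0$,
with $A_n$ Borel. By invariance, $A_n=T^{-1}A_{n+1}$ up to $\mu_\nu$-null sets. Let
$R_k$ be the $k$-th return time to $Q$. For $(\beta\times\nu)$-almost every
$(x,y)\in Q$ and all $n$, $k$,
\begin{equation}\label{tail}
1_{A_n}(x,y)=1_{A_{n+R_k(x,y)}}(G^kx,S^ky).
\end{equation}
By \eqref{return}, the right side is unchanged when the first $k$ symbols of $x$
are permuted. Under $\beta$ the symbols are independent and identically
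distributed. By Fubini's theorem and the Hewitt--Savage zero--one law,
$1_{A_n}(x,y)=g_n(y)$ almost everywhere on $Q$, for some function $g_n$.

Every $j\geq0$ occurs with positive probability. So \eqref{tail} with $k=1$ gives
\[g_n(y)=g_{n+j+\tau(a)+1}(Sy)\qquad\text{for all }n,j\geq0\]
and $\nu$-almost every $y$. The right side depends on $n$ and $j$ only through
$n+j$, while the left side does not depend on $j$. Hence $g_n=g$ is independent of
$n$, and $g=g\circ S$. By ergodicity $g$ is constant. Thus the sets $A_n\cap Q$ are
either all null or all of full measure in $Q$. Almost every orbit enters $Q$, and
$p\in A$ if and only if $T^n(p)\in A_n$. Therefore $\mu_\nu(A)\in\{0,1\}$, which
proves exactness.

Forgetting $w$ maps the measure $\mu_\nu$ of $\hat f_t$ to that of $f_t$. Almost
every backward orbit of $\hat f_t$ visits $Q$ infinitely often, and each return
contracts $w$. So $w$ is determined by the projection of the backward orbit. The
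system on the cube is therefore the natural extension of the exact system on the
square, and it has the K-property.
\end{proof}

\subsection{Proof of Theorem~B}
The families $(f_t)$, $(\hat f_t)$ and the number $h_*$ were defined independently
of $\mathcal K$. By Lemmas~\ref{mme} and \ref{homeo}, $\rho(T)=h_*$ and
$\nu\mapsto\mu_\nu$ is an affine homeomorphism from $\mathcal M(S)$ onto
$\mathcal M_{\max}(T)$. This proves (a), and Lemma~\ref{homeo} gives (b). The
ergodic mmes are the extreme points of $\mathcal M_{\max}(T)$, that is, the
$\mu_\nu$ with $\nu$ ergodic. So (c) follows from Lemma~\ref{exact}. A map with a
mixing measure of full support is topologically mixing. \qed

\subsection{Proof of Theorem~C}
A limit of ergodic mmes is entropy approachable by definition. Conversely, let
$\mu_n$ be ergodic measures with $\mu_n\to\mu_\nu$ and
$\liminf_nh(\mu_n)\geq h_*$. By Lemma~\ref{lost}, $\mu_n(Q)>0$ for all large $n$.
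The normalized restriction of $\mu_n$ to $Q$ is ergodic for $G\times S$, so its
$y$-marginal $\nu_n$ is an ergodic element of $\mathcal M(S)$. Since
$\mu_\nu(Q)>0$ and $\mu_\nu(\partial Q)=0$, these restrictions converge to
$\beta\times\nu$. Hence $\nu_n\to\nu$ as measures on $[0,1]$. The convergence also
holds in $\mathcal M(S)$, because this compact space injects continuously into
$\mathcal P([0,1])$. By Lemma~\ref{homeo}, the ergodic mmes $\mu_{\nu_n}$ converge
to $\mu_\nu$. \qed

\end{document}
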